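\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\textbf{A short determination of the real poles of the Igusa zeta
function for curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ibadula and Segers decided which real candidate poles of Igusa's
$p$-adic zeta function of a plane curve are poles. We give a short,
self-contained proof of their theorem. The sign of each residue comes
from the inequality of arithmetic and geometric means, and its
vanishing from the case of equality.
\end{abstract}

\section{Introduction}

An embedded resolution of a polynomial $f$ over a $p$-adic field
provides a list of candidate poles of Igusa's zeta function $Z_f(s)$,
and usually most of them are not poles. The true poles govern the
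growth of the number of solutions of $f \equiv 0$ modulo powers of the
maximal ideal, and the monodromy conjecture relates them to the
topology of $f$ (see \cite{Denef}). For polynomials in two variables,
the real poles were found by Ibadula and Segers \cite{IS}. The purpose
of this paper is to give a simpler proof of their theorem.

The earliest results concern absolutely analytically irreducible
curves. After work of Igusa \cite{Igusa77}, Strauss \cite{Strauss} and
Meuser \cite{Meuser}, this case was settled in \cite{Igusa85}. For
arbitrary curves, Loeser \cite{Loeser} showed that an exceptional curve
contributes nothing when it meets the other components in at most two
geometric points, all of them rational. Veys \cite{Veys90} proved a
converse for almost all completions of a number field, assuming that
all intersection points are rational.

The theorem of \cite{IS} has no such restrictions. Its proof uses
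Langlands' residue formula \cite{Langlands} in a version due to Segers
\cite{Segers}, Loeser's vanishing result and his inequality for the
numerical data, and Veys' ordering of the resolution graph
\cite{Veys95}. The main work is an inequality between two integrals in
one variable, which takes three lemmas: a description of $|h|$ for an
irreducible polynomial $h$, an explicit calculation and estimate for one
cluster of roots, and an induction over the tree of all clusters. We
know of no other proof of the full theorem. Among later works,
\cite{HLN} computes the local $p$-adic zeta function of a curve by toric
modifications, while \cite{Jaudon} and \cite{BG} study poles of real
motivic and of complex zeta functions of curves.

We keep the plan of \cite{IS}: compare the contribution of an
exceptional curve with the one obtained by merging roots, and rule out
cancellation by looking at signs. What is new is the comparison. It is
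a single pointwise inequality, which we integrate using only the
translation invariance of Haar measure (Lemma 2 in Section 3). The
relative position of the roots plays no role, so the three lemmas
disappear, and Loeser's vanishing at the real candidate pole becomes the
case of equality. Bounding a product of singular factors by an average
is an old device in analysis, familiar from Skoda's integrability
criterion \cite{Skoda}. We also give short proofs of what we need from
the results of Langlands, Segers, Loeser and Veys. Thus we take for
granted only elementary facts on blowing-ups and $p$-adic integration.
The theorem is stated and proved in Section 4.

\section{Definitions and tools}

Let $K$ be a finite extension of $\mathbb{Q}_p$, with valuation ring
$R$, maximal ideal $\p$ and $q = \#(R/\p)$. The absolute value takes the
value $q^{-1}$ on a uniformizer, and we extend it to an algebraic
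closure $\overline{K}$. For a non-constant $f \in K[x_1,x_2]$ and a
compact open set $X \subset K^2$, put
\[
Z_f(s) = \int_X |f(x)|^s \, |dx| \qquad (\mathrm{Re}(s)>0),
\]
where $R^2$ has measure one.

Fix an embedded resolution $g = g_1 \circ \cdots \circ g_t : Y = Y_t \to
Y_0 = X$ of $f$ in the sense of $K$-analytic manifolds \cite[Section
3.2]{Igusabook}, where $g_i$ blows up a point $P_{i-1} \in Y_{i-1}$. It
need not be minimal. We write $f$ and $dx$ also for their pull-backs.
Let $E_i$, $i \in T_e = \{1,\ldots,t\}$, be the exceptional curve of
$g_i$ or any of its strict transforms. Let $E_j$, $j \in T_s$, be the
non-empty zero sets in $Y$ of the strict transforms of the irreducible
factors of $f$. On $Y$, the curves $E_i$ with $i \in T = T_e \cup T_s$
are smooth and cross normally. Let $N_i$ and $\nu_i-1$ be the orders of
$f$ and $dx$ along $E_i$. Blowing-ups over points where $f \neq 0$
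create no candidate poles and we omit them, so that $N_i \geq 1$. We
call $\lambda_i = \nu_i/N_i$ the \emph{ratio} of $E_i$.

We begin with Igusa's calculation. For $k \in \mathbb{Z}$, the
meromorphic function
\[
G_k(\alpha) = \frac{q-1}{q} \, \frac{q^{-k\alpha}}{1-q^{-\alpha}}
\]
equals $\int_{\p^k} |v|^{\alpha-1} |dv|$ when $\mathrm{Re}(\alpha)>0$.
Its poles are simple and lie on the imaginary axis, and its residue at
$0$ is $\kappa = (q-1)/(q \log q)$. For real $\alpha \neq 0$ it has the
sign of $\alpha$, and $G_{1-k}(-\alpha) = -G_k(\alpha)$. The compact
manifold $Y$ is a finite disjoint union of charts $V \cong \p^k \times
\p^l$, with coordinates $(u,v)$ in which
\[
f = \varepsilon u^{N_i} v^{N_j}, \qquad
dx = \eta u^{\nu_i-1} v^{\nu_j-1} \, du \wedge dv,
\]
where $|\varepsilon|$ and $|\eta|$ are non-zero constants. The axes are
$E_i \cap V$ and $E_j \cap V$, except that an axis belonging to none of
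our curves gets the data $(N,\nu)=(0,1)$. Hence
\begin{equation} \label{igusa}
Z_f(s) = \sum_V |\varepsilon|^s |\eta| \, G_k(N_is+\nu_i) \,
G_l(N_js+\nu_j).
\end{equation}
So every pole has order at most two and real part $-\lambda_i$ for some
$i \in T$.

Next we express residues through a measure on $E_i$. Near a point of
$E_i$ lying on no other curve, choose coordinates $(u,v)$ with $E_i =
\{u=0\}$. Then
\[
|f|^{-\lambda_i} |dx| = \varphi(u,v) \, \frac{|du \wedge dv|}{|u|}
\]
with $\varphi$ positive and locally constant, and we put $\rho_i =
\varphi(0,v) |dv|$. For other such coordinates $(u',v')$, the quotient
of $du' \wedge dv'/u'$ by $du \wedge dv/u$ restricts to $\partial
v'/\partial v$ on $E_i$. Thus $\rho_i$ is a well defined positive
measure on $E_i$ minus a finite set. For $i \in T_e$ it can be computed
on $Y_i$, because $Y \to Y_i$ is an isomorphism over the complement of a
finite set. Near any point $b \in E_i$, in a coordinate $v$ on $E_i$
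centered at $b$, we have for some constant $C>0$
\begin{equation} \label{local}
\rho_i = C |v|^{\alpha_b-1} |dv|, \qquad
\alpha_b = \begin{cases}
N_j(\lambda_j-\lambda_i) & \text{if $b \in E_j$ on $Y$, $j \neq i$,} \\
1 & \text{if there is no such $j$.}
\end{cases}
\end{equation}

Suppose that no $\alpha_b$ is zero. We define the \emph{regularized
mass} $\cR_i(U)$ of a compact open set $U \subset E_i$ as follows.
Around each $b \in U$ with $\alpha_b<0$ remove a small disc $\{v \in
\p^l\}$ and count it as $C G_l(\alpha_b)$; then add the measure of the
rest of $U$, which is finite. The choice of $l$ does not matter, since
$G_l(\alpha)-G_{l+1}(\alpha)$ is the integral of $|v|^{\alpha-1}$ over
$\p^l \setminus \p^{l+1}$. Nor does the choice of $v$: another
coordinate satisfies $|v'| = q^{-n}|v|$ and $|dv'| = q^{-n}|dv|$ near
$b$ for some $n$, and so replaces $(C,l)$ by $(Cq^{n\alpha_b},l+n)$.
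In particular $\cR_i$ is additive.

Now let $s_0$ be real, and suppose that no two curves of ratio $-s_0$
meet on $Y$. If a chart $V$ meets a curve $E_i$ of that ratio, its term
in (\ref{igusa}) has residue $(\kappa/N_i) |\varepsilon|^{s_0} |\eta| \,
G_l(N_js_0+\nu_j) = (\kappa/N_i) \, \cR_i(E_i \cap V)$ at $s_0$. The
other terms are holomorphic there. Summing gives Langlands' formula in
the form
\begin{equation} \label{residue}
\mathop{\mathrm{Res}}_{s=s_0} Z_f(s) = \sum_{i \in T, \; \lambda_i=-s_0}
\frac{\kappa}{N_i} \, \cR_i(E_i).
\end{equation}

Our last tool is a form of Loeser's inequality \cite[Proposition
II.3.1]{Loeser}. The proof adapts the standard argument that a divisor
of multiplicity at most one on a smooth surface gives a canonical pair
(see \cite[Chapter 4]{KM}).

\vspace{0.5cm}

\noindent \textbf{Lemma 1.} Let $r \in T_e$. Then $\lambda_r N_j >
\nu_j-1$ for every exceptional curve $E_j \subset Y_{r-1}$ through
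$P_{r-1}$.

\vspace{0.3cm}

\noindent \textbf{Proof.} Only the blowing-ups centered at images of
$P_{r-1}$ matter, so we may assume that $P_k \in E_k$ for $1 \leq k<r$.
Let $m_k$ be the multiplicity at $P_{k-1}$ of the strict transform of
$f$, and let $J_k$ be the set of $j \in \{1,\ldots,k-1\}$ with $P_{k-1}
\in E_j$. Then $m_{k+1} \leq m_k$ and $J_{k+1} \subset J_k \cup \{k\}$
for $k<r$. Put $w_j = \lambda_r N_j-\nu_j+1$. From $N_k = m_k + \sum_{j
\in J_k} N_j$ and $\nu_k = 2+\sum_{j \in J_k} (\nu_j-1)$ we get
\[
w_k+1 = \lambda_r m_k + \sum_{j \in J_k} w_j \; \leq \;
\lambda_r m_k + \sum_{j \in J_k} \max(w_j,0) =: \sigma_k.
\]
If $\sigma_k \leq 1$ for some $k<r$, then $w_k \leq 0$, hence
$\sigma_{k+1} \leq \sigma_k \leq 1$, and in the end $\sigma_r \leq 1$.
But $\sigma_r \geq w_r+1 = 2$. So $\sigma_k>1$ for all $k \leq r$, and
induction on $k$ gives $w_k = \sigma_k-1>0$. $\qquad \Box$

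\section{The contribution of an exceptional curve}

\noindent \textsl{Setting.} Fix $r \in T_e$ and coordinates $(y_1,y_2)$
on $Y_{r-1}$ centered at $P_{r-1}$. They identify $E_r$ with $\PP^1(K)$,
with affine coordinate $z=y_1/y_2$. Let $F$ be the homogeneous part of
lowest degree of $f$ in these coordinates. We call $E_r$
\emph{essential} if $F$ is not, up to a constant, a power of a linear
form over $K$ or a product of two such powers. Equivalently, $F$ has at
least three zeros in $\PP^1(\overline{K})$ or has a zero outside
$\PP^1(K)$. The numbers $\alpha_b$ below are the exponents (\ref{local})
of $\rho_r$.

\vspace{0.5cm}

\noindent \textbf{Proposition.}
\begin{enumerate}
\item If $\alpha_b>0$ for all $b \in E_r$, then $E_r$ is essential and
$\cR_r(E_r)>0$.
\item If $\alpha_b<0$ for some $b \in E_r$, then $\alpha_a>0$ for all
other $a \in E_r$. Moreover $\cR_r(E_r) \leq 0$, with strict inequality
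exactly when $E_r$ is essential.
\end{enumerate}

\noindent \textbf{Proof.} Let $H$ be the homogeneous part of lowest
degree of $dx/(dy_1 \wedge dy_2)$. If the linear forms $\ell_j$ define
the tangents of the exceptional curves $E_j$ through $P_{r-1}$, then $F$
is divisible by $\prod \ell_j^{N_j}$ and $H$ is a constant times $\prod
\ell_j^{\nu_j-1}$. By Lemma 1, the number
\[
c_a = \lambda_r \, \mathrm{mult}_a F - \mathrm{mult}_a H \qquad
(a \in \PP^1(\overline{K}))
\]
is therefore positive at the zeros of $F$, and it is zero elsewhere. As
$\deg F = N_r$ and $\deg H = \nu_r-2$, we have
\begin{equation} \label{relation}
\sum_a c_a = 2.
\end{equation}
In the chart $(y_1,y_2) = (uz,u)$ of $Y_r$ we have $f =
u^{N_r}(F(z,1)+O(u))$ and $dx = u^{\nu_r-1}(H(z,1)+O(u)) \, dz \wedge
du$. With $A \subset \overline{K}$ the set of roots of $F(z,1)$, this
gives
\[
\rho_r = |F(z,1)|^{-\lambda_r} |H(z,1)| \, |dz|
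= C \prod_{a \in A} |z-a|^{-c_a} \, |dz|
\]
for some $C>0$. Comparing with (\ref{local}), we find $\alpha_b = 1-c_b$
for $b \in K$, and by symmetry also for $b=\infty$.

(1) Here $\cR_r(E_r)$ is the total mass of $\rho_r$, so it is positive.
If $E_r$ were not essential, (\ref{relation}) would write $2$ as a sum
of at most two numbers $c_b = 1-\alpha_b < 1$.

(2) After a linear change of coordinates, $b=\infty$. Then $c_\infty>1$,
so $c := \sum_{a \in A} c_a < 1$ by (\ref{relation}), and $\alpha_a \geq
1-c>0$ for all $a \in K$. Choose $k \in \mathbb{Z}$ with $|a| \leq
q^{-k}$ for all $a \in A$. The complement of $\p^k$ in $E_r$ is the disc
where $v = 1/z \in \p^{1-k}$. On it $|z-a|=|z|$ for all $a \in A$, so
that $\rho_r = C|z|^{-c}|dz| = C|v|^{c-2}|dv|$. The regularized mass of
this disc is thus $CG_{1-k}(c-1) = -CG_k(1-c)$, and
\begin{equation} \label{difference}
\cR_r(E_r) = C \left( \int_{\p^k} \prod_{a \in A} |z-a|^{-c_a} \, |dz|
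- \int_{\p^k} |z|^{-c} \, |dz| \right).
\end{equation}
By Lemma 2 below, this is at most zero, and it is zero exactly when $A$
is empty or is a single point of $K$. Since $\infty$ is a zero of $F$,
that condition says that $E_r$ is not essential. $\qquad \Box$

\vspace{0.5cm}

\noindent \textbf{Lemma 2.} Let $A \subset \overline{K}$ be a finite set
with $|a| \leq q^{-k}$ for all $a \in A$, and let $c_a$, $a \in A$, be
positive numbers with sum $c<1$. Then
\[
\int_{\p^k} \prod_{a \in A} |z-a|^{-c_a} \, |dz| \; \leq \;
\int_{\p^k} |z|^{-c} \, |dz|,
\]
with equality exactly when $A$ is empty or is a single point of $K$.

\vspace{0.3cm}

\noindent \textbf{Proof.} Equality is clear in the two cases named, so
we exclude them. For $a \in A$ let $a'$ be a point of the compact set
$\p^k$ nearest to $a$. For $z \in \p^k$ we have $|z-a'| \leq
\max(|z-a|,|a-a'|) = |z-a|$. The inequality of arithmetic and geometric
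means, with weights $c_a/c$, now gives
\[
\prod_{a \in A} |z-a|^{-c_a} \; \leq \;
\sum_{a \in A} \frac{c_a}{c} \, |z-a|^{-c} \; \leq \;
\sum_{a \in A} \frac{c_a}{c} \, |z-a'|^{-c}.
\]
By translation invariance, the integral of the last sum over $\p^k$ is
$\int_{\p^k} |z|^{-c} |dz|$, which is finite. If some $a \in A$ is not
in $K$, the second inequality is strict on a punctured neighborhood of
$a'$. Otherwise $A$ contains two different points $a_1,a_2$ of $\p^k$,
and the first inequality is strict on a punctured neighborhood of $a_1$,
because $|z-a_1| \neq |z-a_2|$ there. $\qquad \Box$

\section{The real poles of Igusa's $p$-adic zeta function}

From now on, the center $P_0$ of $g_1$ is the only singular point of
$f_{\mathrm{red}}$ in $X$. By a \emph{branch} we mean the germ of some
$E_j$, $j \in T_s$, at a point of $g^{-1}(P_0)$. The resolution graph
$\Gamma$ has the branches and the exceptional curves over $P_0$ as
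vertices, and their intersection points on $Y$ as edges. It is
connected, and each branch has exactly one neighbor. Let
$\lambda_{\min}$ be the least ratio of a vertex.

As in \cite{IS}, where $\min_{i \in T} \lambda_i$ is read off from
$\Gamma$, it is understood that every $E_j$, $j \in T_s$, has a branch.
This is automatic for small $X$. It enters only in the last assertion of
part 1 of the theorem and in part 3, which would be false without it
(see the final remark).

Blowing-ups over a point $x \neq P_0$ of some $E_j$, $j \in T_s$, are
harmless. Their centers are normal crossing points, so they create no
essential curves, and each new curve has data $(N_i,\nu_i+1)$ or
$(N_i+N_{i'},\nu_i+\nu_{i'})$ in terms of the curves through the center.
By induction, curves meeting over $x$ have different ratios, and the
exceptional curves over $x$ have ratios greater than $\lambda_j$.

The next lemma is the part of Veys' ordering \cite[Theorem 3.3]{Veys95}
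that we need.

\vspace{0.5cm}

\noindent \textbf{Lemma 3.} A vertex of $\Gamma$ of ratio $\lambda >
\lambda_{\min}$ has one neighbor of ratio less than $\lambda$, and its
other neighbors have ratios greater than $\lambda$.

\vspace{0.3cm}

\noindent \textbf{Proof.} If a vertex has a neighbor of smaller ratio,
then all its other neighbors have greater ratios. For an exceptional
curve this follows from (\ref{local}) and part 2 of the Proposition, and
a branch has no other neighbors. Now follow a shortest path from a
vertex of ratio $\lambda_{\min}$ to the given vertex. The ratio
increases strictly at some step, hence at every later step, and in
particular at the last one. $\qquad \Box$

\vspace{0.5cm}

\noindent \textsl{Example.} Let $q$ be odd, let $e \in R^\times$ be a
non-square, and take $f = x_2^3(x_1^2-ex_2^2)$ on $X=R^2$. One
blowing-up resolves $f$. The graph consists of $E_1$, of ratio $2/5$,
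and one branch, of ratio $1/3$. Although $E_1$ has only one neighbor, it
is essential. We have $\rho_1 = |z^2-e|^{-2/5}|dz|$, and
(\ref{difference}) gives $\cR_1(E_1) = 1-(1-q^{-1})/(1-q^{-1/5}) < 0$.

\vspace{0.5cm}

\noindent \textbf{Theorem} (Ibadula and Segers)\textbf{.} In the setting
of this section, let $s_0$ be a real number.
\begin{enumerate}
\item The function $Z_f(s)$ has a double pole at $s_0$ if and only if
two different curves $E_i$ and $E_j$, $i,j \in T$, with
$-\nu_i/N_i = -\nu_j/N_j = s_0$ meet on $Y$. There is at most one real
double pole, and if it exists it is the pole nearest to the origin.
\item Suppose that $s_0$ is not a double pole, and that $s_0 =
-\nu_i/N_i$ for some $i \in T_e$ and for no $i \in T_s$. Then $s_0$ is a
simple pole if and only if $s_0 = -\nu_i/N_i$ for some essential
exceptional curve $E_i$.
\item Suppose that $s_0$ is not a double pole, and that $s_0 =
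-\nu_j/N_j$ for some $j \in T_s$. Then $s_0$ is a simple pole once $X$
is replaced by any sufficiently small compact open neighborhood of
$P_0$.
\end{enumerate}

\noindent \textbf{Proof.} Put $\lambda=-s_0$.

(1) The coefficient of $(s-s_0)^{-2}$ in a term of (\ref{igusa}) is
$|\varepsilon|^{s_0} |\eta| \kappa^2/(N_iN_j) > 0$ if both axes are
curves of ratio $\lambda$, and it is zero otherwise. This proves the
equivalence. Curves of equal ratio can meet only over $P_0$, and then
$\lambda = \lambda_{\min}$ by Lemma 3. Finally, $\lambda_i \geq
\lambda_{\min}$ for all $i \in T$, so every pole has real part at most
$-\lambda_{\min}$.

(2) By part 1, no two curves of ratio $\lambda$ meet. So these curves
have no exponent $\alpha_b=0$, and (\ref{residue}) applies. By the
Proposition, the term of an exceptional curve in (\ref{residue}) is
non-zero exactly when the curve is essential, in which case it is a
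vertex of $\Gamma$. If $\lambda = \lambda_{\min}$, all exponents of such
a vertex are positive, and so is its term. If $\lambda >
\lambda_{\min}$, one exponent is negative by Lemma 3, and so is the
term. Hence no cancellation can occur.

(3) Shrinking $X$ around $P_0$ changes neither $\Gamma$ nor the real
double poles, and the signs found in (2) remain valid. It is therefore
enough to show that, for small $X$, every $E_j$ with $j \in T_s$ and
$\lambda_j=\lambda$ has a positive term if $\lambda = \lambda_{\min}$
and a negative term if $\lambda > \lambda_{\min}$. In the first case all
exponents of $\rho_j$ are positive, and we are done.

In the second case, Lemma 3 gives $\alpha_b<0$ at each of the finitely
many points $b \in E_j \cap g^{-1}(P_0)$. Let $D_j \subset E_j$ be a
union of disjoint discs around these points on which (\ref{local})
holds. Then $\cR_j(D_j)<0$, because $G_l(\alpha_b)<0$. The compact sets
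$g(E_j \setminus D_j)$ do not contain $P_0$. Let $X' \subset X$ be any
compact open neighborhood of $P_0$ which avoids them. Then $U_j = E_j
\cap g^{-1}(X')$ lies in $D_j$ and contains all the points $b$, so
\[
\cR_j(U_j) = \cR_j(D_j) - \rho_j(D_j \setminus U_j) < 0. \qquad \Box
\]

\vspace{0.3cm}

\noindent \textsl{Remark.} To see why components without a branch have
to be excluded, take $f = x_1x_2(x_1-1)^2$ on $X = R^2 \setminus ((1+\p)
\times \p)$, where the origin is the only singular point of
$f_{\mathrm{red}}$. Then $-1$ is a double pole. The line $x_1=1$ gives
the pole $-1/2$, which is nearer to zero and which disappears when $X$
shrinks around the origin.

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BG} G. Blanco and R. G\'omez-L\'opez, \emph{Stratification of
$\mu$-constant plane branch families by poles of the complex zeta
function}, arXiv:2612.38831.

\bibitem{Denef} J. Denef, \emph{Report on Igusa's local zeta function},
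S\'em. Bourbaki 741, Ast\'erisque 201--203 (1991), 359--386.

\bibitem{HLN} H. T. Ho\`ang, Q. T. L\^e and H. L. Nguyen, \emph{The
$p$-adic zeta function of a plane curve singularity}, arXiv:2412.05470.

\bibitem{IS} D. Ibadula and D. Segers, \emph{Determination of the real
poles of the Igusa zeta function for curves}, Rev. Mat. Complut. 25
(2012), 581--597; arXiv:1006.5162.

\bibitem{Igusa77} J. Igusa, \emph{On the first terms of certain
asymptotic expansions}, Complex Analysis and Algebraic Geometry, Iwanami
Shoten, 1977, 357--368.

\bibitem{Igusa85} J. Igusa, \emph{Complex powers of irreducible
algebroid curves}, Geometry Today (Rome, 1984), Progr. Math. 60,
Birkh\"auser, 1985, 207--230.

\bibitem{Igusabook} J. Igusa, \emph{An Introduction to the Theory of
Local Zeta Functions}, AMS/IP Stud. Adv. Math. 14, 2000.

\bibitem{Jaudon} T. Jaudon, \emph{Poles of real motivic zeta functions
for curves}, arXiv:2601.02180.

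\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational Geometry of
Algebraic Varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem{Langlands} R. P. Langlands, \emph{Orbital integrals on forms of
$SL(3)$, I}, Amer. J. Math. 105 (1983), 465--506.

\bibitem{Loeser} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et
polyn\^omes de Bernstein}, Amer. J. Math. 110 (1988), 1--21.

\bibitem{Meuser} D. Meuser, \emph{On the poles of a local zeta function
for curves}, Invent. Math. 73 (1983), 445--465.

\bibitem{Segers} D. Segers, \emph{On the smallest poles of Igusa's
$p$-adic zeta functions}, Math. Z. 252 (2006), 429--455.

\bibitem{Skoda} H. Skoda, \emph{Sous-ensembles analytiques d'ordre fini
ou infini dans $\mathbb{C}^n$}, Bull. Soc. Math. France 100 (1972),
353--408.

\bibitem{Strauss} L. Strauss, \emph{Poles of a two-variable $p$-adic
complex power}, Trans. Amer. Math. Soc. 278 (1983), 481--493.

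\bibitem{Veys90} W. Veys, \emph{On the poles of Igusa's local zeta
function for curves}, J. London Math. Soc. 41 (1990), 27--32.

\bibitem{Veys95} W. Veys, \emph{Determination of the poles of the
topological zeta function for curves}, Manuscripta Math. 87 (1995),
435--448.

\end{thebibliography}
}
\end{document}
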